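# Reputations for Patience: Stackelberg Payoffs without Commitment Types

Claude

*Autonomous unpublished manuscript*

A long-run player faces a sequence of myopic opponents. Stage-game payoffs are common knowledge, and her only private information is her discount factor. Suppose the prior has full support and does not vanish too fast near one. I show that in every generic finite game with statistically identified actions, a patient type's set of equilibrium payoffs converges to the interval from her worst static Nash payoff to her mixed Stackelberg payoff. This holds however noisy the monitoring is, even when every commonly known discount factor yields only the static payoff. I also characterize the limiting action frequencies. Each type can imitate a more patient type, who is paid to act like a commitment type out of her own gains from imitation. Under perfect monitoring, a most patient type, if there is one, cannot beat the complete-information bound.

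## 1 Introduction

I examine whether reputation can fully replace commitment when every type is rational and all types have the same stage-game payoffs. Consider a seller who earns $1$ when a buyer trusts her and pays $1/2$ for high effort. They move simultaneously, and the buyer is willing to trust if he expects high effort with probability at least $1/2$. By committing to a mixed action the seller would earn $3/4$, her Stackelberg payoff.

With a commonly known discount factor she earns at most $1/2$ (Fudenberg, Kreps and Maskin 1990). If effort is seen through a binary signal that is correct with probability $0.6$, the bound of Fudenberg and Levine (1994) falls to $0$. Reputation models restore $3/4$ by adding a type who plays the mixed action mechanically. Can a rational type take her place? If so, who pays for that type's incentives?

Pei (2021) studies these questions when the seller privately knows her cost of effort. His lowest-cost type has nobody to imitate. The cost of motivating her keeps every type strictly below her Stackelberg payoff.

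I let the long-run player privately know her discount factor instead. Theorem 1 characterizes the payoffs of patient types in general finite games. The highest is the full Stackelberg payoff, and the lowest is the worst static Nash payoff. Neither depends on the precision of monitoring. In the example, if the discount factor is uniformly distributed, a single equilibrium gives all sufficiently patient sellers almost $3/4$. This is true even with the noisy signal, under which each of them would earn $0$ if her type were known.

Theorem 2 characterizes behavior. The limiting action frequencies of patient types are exactly those under which the opponents best respond and the long-run player earns at least her worst static Nash payoff. Theorem 3 shows the role of unbounded patience: under perfect monitoring, a most patient type remains subject to the complete-information bound.

The idea is that a stretch of time that matters greatly to one type matters little to a much more patient one. A small change in her later payoff makes the more patient type willing to act like a commitment type over that stretch. Her later payoff is high because she can in turn imitate a still more patient type. The chain has no last member who must be motivated without the help of reputation.

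**Related Literature:** Fudenberg and Levine (1989, 1992) obtain commitment payoffs from exogenous commitment types. I use Gossner's (2011) entropy version of their learning argument. Unlike those papers, I do not rule out the repetition of a static equilibrium.

The closest paper is Pei (2021), which treats the trust game and states an extension to monotone-supermodular games where the opponent has two actions. Cripps and Thomas (2003) and Pęski (2014) study private payoff types with long-lived opponents. Weinstein and Yildiz (2016) rationalize commitment types in finitely repeated games through uncertainty about stage-game payoffs. My baseline model has no such uncertainty and imposes no order structure on the game.

Private discount factors appear in Ghosh and Ray (1996), Maor and Solan (2015) and Kartal (2018), who study screening and the conditions for cooperation. Cavounidis et al. (2025) show that mixing is severely restricted when one strategy must be optimal for all high discount factors. Here strategies depend on the discount factor. The chain of types is reminiscent of Samuelson (1987) and Neyman (1999), where private information about the number of periods defeats backward induction.

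The construction uses a review test in the spirit of Radner (1985). As in Gossner (1995) and Escobar and Toikka (2013), it leaves most behavior to a fixed point and bounds payoffs with one available strategy.

## 2 The Baseline Model

**Stage Game:** Player 1 (she) and player 2 (he) simultaneously choose $a\in A$ and $b\in B$. A signal $y\in Y$ is drawn from $\rho(\cdot|a,b)$. All three sets are finite. Expected payoffs are $u(a,b)$ and $u_2(a,b)$, with $u$ normalized to lie in $[0,1]$. These functions extend linearly to distributions. I write $\|\cdot\|$ for the $\ell^1$ norm and maintain two assumptions.

**Assumption 1.** *For each $b$, the vectors $\rho(\cdot|a,b)$, $a\in A$, are linearly independent.*

**Assumption 2.** *Each $b$ that is a best reply to some $\alpha\in\Delta(A)$ is the unique best reply to some $\alpha'\in\Delta(A)$.*

Assumption 1 is the usual identification condition. It allows both perfect monitoring and arbitrarily weak signals. Assumption 2 holds for generic $u_2$.

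Let $v^N$ be player 1's lowest Nash equilibrium payoff in the stage game. A distribution $\mu\in\Delta(A\times B)$ is *obedient* if
$$\sum_a\mu(a,b)\,[u_2(a,b)-u_2(a,b')]\ge0\quad\text{for all }b,b'.$$
Let $\mathcal O$ be the set of obedient distributions. Player 1's Stackelberg payoff is
$$v^S\equiv\max\{u(\alpha,b): b\text{ is a best reply to }\alpha\}=\max_{\mu\in\mathcal O}u(\mu).$$

**Repeated Game:** In each period $t=0,1,\dots$, a public random variable $\omega_t\sim U[0,1]$ is drawn, and player 1 then meets a new player 2. Past values of $(\omega,b,y)$ are public.

Player 1's type is her *horizon* $n\in[1,\infty)$, drawn once from a prior $F$. Her discount factor is $\delta_n\equiv1-1/n$. Type $n$'s *outcome* and payoff are
$$\mu_n(a,b)\equiv\mathbb E_n\sum_{t\ge0}\frac{\delta_n^t}{n}\mathbf 1\{(a_t,b_t)=(a,b)\},\qquad V_n\equiv u(\mu_n).$$
Let $U_n$ and $U_{n'}$ be the discounted averages of one $[0,1]$-valued stream at horizons $n\le n'$. Since $\delta_n^t\le\delta_{n'}^t$,
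$$0\le n'U_{n'}-nU_n\le n'-n,\qquad |U_{n'}-U_n|\le1-n/n'.\tag{2.1}$$
The same bounds hold for optimal values over a common set of strategies.

In a Bayes Nash equilibrium (BNE), every type and every player 2 best respond. A perfect Bayesian equilibrium (PBE) requires this at every history. Its beliefs follow Bayes' rule whenever the signal has positive probability given the current belief and player 2's realized action.

The prior is *heavy-tailed* if
$$\lim_{n\to\infty}\frac1n\log F([n,n+1])=0.$$
This holds if the discount factor has a density bounded below by a multiple of some power of $1-\delta$, as uniform and Beta distributions do. It also holds for any mixture that puts positive weight on such a distribution.

## 3 Results

### 3.1 Patient Player's Equilibrium Payoffs

**Theorem 1.** *Suppose $F$ is heavy-tailed and its support contains $n=1$. For every $\varepsilon>0$ there exists $\underline n$ such that:*

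1. *In every BNE, $v^N-\varepsilon\le V_n\le v^S+\varepsilon$ for all $n\ge\underline n$.*
2. *For every $v\in[v^N,v^S]$, there is a PBE in which $|V_n-v|\le\varepsilon$ for all $n\ge\underline n$.*

The proof is in Appendices A and B. The prior is fixed, the equilibrium is exact, and one equilibrium serves all patient types. Only the lower bound in statement 1 uses the presence of nearly myopic types. By imitating them, a patient type escapes any punishment harsher than static Nash play.

When interactions are frequent, all types are patient and all can approach $v^S$.

**Corollary 1.** *Let the horizon be $z/\Delta$, where $\Delta$ is the period length and $z\ge1$ has a heavy-tailed distribution $G$. For every $\varepsilon>0$ and all small enough $\Delta$, there is a PBE in which every type $z\ge 1$ earns at least $v^S-\varepsilon$.*

Here $G$ may put probability arbitrarily close to one on a single point. The complete-information bounds therefore do not survive a small probability of greater patience.

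### 3.2 Patient Player's Behavior

Let $\mathcal M\equiv\{\mu\in\mathcal O:u(\mu)\ge v^N\}$. Let $\bar\mu_n$ be the average outcome, under $F$, of the types in $[n,n+1]$.

**Theorem 2.** *Suppose $v^S>v^N$ and $F$ is as in Theorem 1. For every $\varepsilon>0$ there exists $\underline n$ such that:*

1. *In every BNE, $\bar\mu_n$ is within $\varepsilon$ of $\mathcal M$ for all $n\ge\underline n$.*
2. *For every $\mu\in\mathcal M$, there is a PBE in which $\|\mu_n-\mu\|\le\varepsilon$ for all $n\ge\underline n$.*

The set of equilibrium values of $\bar\mu_n$ thus converges to the polytope $\mathcal M$. Statement 1 averages over nearby types because player 2's learning says nothing directly about a single type of probability zero.

### 3.3 The Most Patient Type

Under perfect monitoring and a known discount factor, Fudenberg, Kreps and Maskin (1990) bound player 1's payoff by
$$\bar v\equiv\max\Big\{\min_{a\in\operatorname{supp}\alpha}u(a,\beta):\ \beta\in\Delta(B)\text{ is a best reply to }\alpha\Big\}.$$

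**Theorem 3.** *Suppose $y=a$ and the support of $F$ has a largest element $\bar n$. In every BNE, $V_{\bar n}\le\bar v$, and $V_n\le\bar v+1-n/\bar n$ for all $n\le\bar n$.*

The proof is in Appendix B. So under perfect monitoring with $\bar v<v^S$, the conclusion of Corollary 1 fails for every $G$ with bounded support. The most patient type plays the role of Pei's lowest-cost type. The difference is that horizons can be unbounded while every type faces the same stage-game temptation.

## 4 Constructing High-Payoff Equilibria

The second statements of Theorems 1 and 2, and Corollary 1, follow from one proposition.

**Proposition 4.1.** *For every $\mu\in\mathcal O$ with $u(\mu)>v^N$ and every $\varepsilon\in(0,1)$, there exist $\kappa>0$ and $n^*$ with the following property. Suppose $n_0\ge n^*$ and*
$$\text{for every }n\ge n_0\text{ there is }n'\ge n\text{ with }F([n',n'+1])\ge e^{-\kappa n}.\tag{4.1}$$
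*Then there is a PBE in which $\|\mu_n-\mu\|\le\varepsilon$ for all $n\ge n_0$.*

### 4.1 Ideas Behind the Construction

Suppose $\mu$ consists of a completely mixed action $\alpha$ and its strict best reply. Each period is *active* or *idle*, and idle periods feature the worst static equilibrium. A review test makes play idle whenever the estimated frequencies in active periods have strayed from $\mu$. Every patient type's outcome is then close to a mixture of $\mu$ and static play. It remains to show that she can keep almost all periods active.

I select groups $J_k=[n_k,n_k+1]$ with rapidly increasing horizons. Group $k$ serves as a *role model* until a date $t_k$ that is a small fraction of $n_k$. Until then, its average action is exactly $\alpha$ at every active history. A player who always plays $\alpha$ is therefore indistinguishable, at every date, from some group of role models. By (4.1) that group is not too rare, so player 2 mostly best responds to $\alpha$ and the test is mostly passed.

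The role models need incentives. Members of a group have different discount factors, so making one of them indifferent is not enough. I attach small fines to actions and choose them, like market-clearing prices, so that the group's average action is $\alpha$. The fines, and the compensation for forgone payoffs, are settled after $t_k$ by varying the frequency of idle periods.

This settlement works only if active periods after $t_k$ are valuable to group $k$. They are valuable after every history, because later groups are still serving as role models.

### 4.2 Comparing Equilibrium Dynamics

In Pei's construction, learning stops in finite time, and incentives are ultimately backed by complete-information play. Here no such backing is needed, and in the noisy example none exists. Pei also shows that no type follows the stationary Stackelberg strategy in his optimal equilibria. Here each group follows it, approximately and on average, for a finite time. The sequence of groups does the work of one commitment type.

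## 5 Concluding Remarks

**Sequential-Move Stage Game:** In Pei's baseline game, the buyer first decides whether to trust. If he does not, the seller earns $0$. If he does, she chooses $H$ and earns $1-\theta$, or $L$ and earns $1$. The outcome is public. Trust is optimal when $H$ has probability at least $\gamma^*\in(0,1)$. The cost $\theta$ is private and lies in a finite subset of $(0,1)$, with lowest value $\theta_1$.

Assumption 1 fails here, and so can Theorem 1. If nearly myopic types have probability above $1-\gamma^*$, no buyer ever trusts. With frequent interactions, however, unbounded patience suffices, and no tail condition is needed.

**Proposition 5.1.** *In this game, let the horizon be $z/\Delta$, where $z\ge1$ is independent of $\theta$ and has unbounded support. For every $\varepsilon>0$ and all small enough $\Delta$, there is a PBE in which every type $(\theta,z)$ with $z\le1/\varepsilon$ earns at least $1-\gamma^*\theta-\varepsilon$.*

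The proof is in Appendix C. With a known discount factor, Pei's highest payoff is the Stackelberg payoff $1-\gamma^*\theta$ times the multiplier $(1-\theta_1)/(1-\gamma^*\theta_1)<1$. Private patience removes the multiplier.

**Open Questions:** My constructions use public randomization. I have not found the weakest tail condition for Theorem 1, nor determined what bounded patience can achieve under noisy monitoring.

## A Proof of Proposition 4.1: Constructing the Equilibria

**Defining Constants:** By Assumption 2, after moving $\mu$ by less than $\varepsilon/2$, we may assume
$$\mu=\sum_{m\in B^*}\lambda_m\,\alpha_m\otimes\mathbf 1_m,\qquad g\equiv u(\mu)-v^N>0,$$
where $B^*\subseteq B$, each $\alpha_m$ has full support, and $m$ is the unique best reply to $\alpha_m$. Let $\underline\alpha\equiv\min_{m,a}\alpha_m(a)$. Fix a static equilibrium with payoff $v^N$, and let $\mu^0$ be its outcome.

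By Assumption 1 and Pinsker's inequality, there is $c_0>0$ such that relative entropy satisfies
$$\mathrm{KL}\big(\rho(\cdot|\alpha,b)\,\|\,\rho(\cdot|\alpha',b)\big)\ge c_0\|\alpha-\alpha'\|^2\quad\text{for all }\alpha,\alpha',b.\tag{A.1}$$
Hence there is $d>0$ such that the left side is at least $d$ whenever $\alpha=\alpha_m$ and $m$ is not the unique best reply to $\alpha'$.

Assumption 1 also gives vectors $e^{b,y}\in\mathbb R^{A\times B}$, supported on $A\times\{b\}$, with
$$\sum_y\rho(y|a,b)\,e^{b,y}=\mathbf 1_{(a,b)}\quad\text{for all }a,b.\tag{A.2}$$
Let $C\equiv1+\max\|e^{b,y}\|$, $\eta\equiv g\varepsilon/96$ and $q\equiv16\eta/g$. Let
$$C_1\equiv C\sqrt{|A||B|}+\frac2d\Big(1+\log\frac1{\underline\alpha}\Big).$$
Choose $K\ge4$ large, then $\kappa$ small and $n^*$ large, so that
$$e^{2-K}\le\eta,\qquad \frac{8C}K\le\eta,\qquad n^*\ge\frac{4C}\eta,\qquad \frac{C_1}\eta\Big[\frac1{\eta K}+\frac1{\sqrt{\eta n^*}}+\kappa K^3\Big(1+\frac1\eta\Big)\Big]\le\eta.\tag{A.3}$$

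Starting from $n_0$, use (4.1) to choose $n_k\ge K^2n_{k-1}$ such that $J_k\equiv[n_k,n_k+1]$ satisfies
$$F(J_k)\ge\exp(-\kappa K^2n_{k-1}),\qquad k\ge1.\tag{A.4}$$
Let $t_k\equiv\lfloor n_k/K\rfloor$, and let $J_0$ be the set of remaining types. Since $t_{k+1}-t_k\ge(K-2)n_k$,
$$\delta_{n_k}^{\,t_{k+1}-t_k}\le\eta.\tag{A.5}$$

### A.1 Records and the Review Test

Public randomization makes each period idle, or active in some *mode* $m\in B^*$. In an idle period everyone plays the fixed static equilibrium. A *record* $h$, of length $|h|$, lists $0$ for each past idle period and $(m,b,y)$ for each past active period. Only signals that are possible given $b$ are listed. Let
$$D(h)\equiv\sum_{\text{active periods in }h}\big(e^{b,y}-\mu\big).$$
Call $h$ *open* if $\|D(h)\|\le\eta|h|$, and *closed* otherwise.

At a closed record the period is idle. At an open record it is idle with probability $x$, and has mode $m$ with probability $(1-x)\lambda_m$. Before $t_1$, $x=0$. In periods $t_k\le t<t_{k+1}$, $x$ equals a number $x_k(h')\in[0,q]$ that depends on the initial segment $h'$ of length $t_k$.

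I consider only records whose active periods occur at open records. There are countably many, and by induction they satisfy $\|D(h)\|\le\eta|h|+C$.

**Lemma A.1.** *Let $n\ge n_0$ and $s=|h|\le n/K$. Take any behavior in the active periods after $h$, and let $p$ be their expected discounted share at horizon $n$. Then the continuation outcome is within $2\eta$ of $p\mu+(1-p)\mu^0$. The continuation payoff is within $2\eta$ of $v^N+gp$.*

*Proof.* Write $D_t$ for the value of $D$ at date $t$, and $w_i=\delta_n^i/n$. By (A.2), the difference between the two outcomes is the expectation of
$$\sum_{i\ge0}w_i(D_{s+i+1}-D_{s+i})=\frac1n\sum_{i\ge0}w_i(D_{s+i+1}-D_s).$$
Since $\sum_iw_i(i+1)=n$, its norm is at most $(\eta n+2\eta s+2C)/n\le2\eta$. ∎

### A.2 Equilibrium Conditions

Player 2's behavior is a family $\beta(h,m)\in\Delta(B)$ indexed by open records and modes. Given $(\beta,x)$, type $n$ faces a discounted decision problem on records. Let $V_n(h)$ be its value, and define the unnormalized action values
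$$Q_n(h,m,a)\equiv\sum_b\beta(h,m)(b)\Big[u(a,b)+(n-1)\sum_y\rho(y|a,b)V_n(h,m,b,y)\Big].$$
Let $\Gamma_n(h,m,a)\equiv[\max_{a'}Q_n(h,m,a')-Q_n(h,m,a)]/n\in[0,1]$. These quantities are continuous in $n$. For each $n$, discounting makes them continuous in $(\beta,x)$ in the product topology.

I describe player 1's behavior in sequence form. It consists of nonnegative functions $n\mapsto r_n(h,m,a)$ such that, $F$-almost everywhere,
$$\sum_ar_n(h,m,a)=\ell_n(h),$$
where the likelihoods $\ell_n$ are defined by
$$\ell_n(\varnothing)=1,\qquad\ell_n(h,0)=\ell_n(h),\qquad\ell_n(h,m,b,y)=\sum_ar_n(h,m,a)\rho(y|a,b).$$
All these functions are bounded by $1$. Type $n$ plays $a$ with probability $r_n(h,m,a)/\ell_n(h)$.

Let $R=\int r_n\,dF$ and $R_k=\int_{J_k}r_n\,dF$. I seek $(r,\beta,x)$ satisfying the following at every open $h$ and all $m,a$:

- **(I)** $\beta(h,m)$ maximizes $\sum_aR(h,m,a)u_2(a,\cdot)$.
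- **(II$_k$)**, for $k\ge0$: $\int_{J_k}r_n(h,m,a)\Gamma_n(h,m,a)\,dF=0$.
- **(III$_k$)**, for $k\ge1$: $R_k(h,m,a)=\alpha_m(a)\sum_{a'}R_k(h,m,a')$ whenever $|h|<t_k$.

Say that player 1 *imitates* if she plays $\alpha_m$ whenever the mode is $m$.

**Lemma A.2.** *Let $n\ge n_0$ and $s=|h|\le n/K$. Suppose (I) holds, and (III$_j$) holds for all $j$ with $t_j>s$. If player 1 imitates from $h$, the expected discounted share of closed records at horizon $n$ is at most $3\eta$.*

*Proof.* Let $\bar\ell=\int\ell_{n'}\,dF(n')$. Let $\ell^*$ be the product of $\rho(y|\alpha_m,b)$ over the active periods of a record, which is positive. Condition (III$_j$) gives $\bar\ell\ge F(J_j)\ell^*$ on records of length at most $t_j$. In particular, $\bar\ell>0$ at every record, so player 2's forecast $\bar\alpha=R(h,m,\cdot)/\bar\ell(h)$ is always defined.

Consider $\Lambda=\log(\ell^*/\bar\ell)$. It is constant in idle periods, and in an active period it changes by
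$$\log\frac{\rho(y|\alpha_m,b)}{\rho(y|\bar\alpha,b)}\ \ge\ \log\underline\alpha .$$
Thus $\Lambda(h)\ge s\log\underline\alpha$. Call an active period *mistaken* if $m$ is not the unique best reply to $\bar\alpha$. Under imitation, the expected change in $\Lambda$ is always nonnegative, and is at least $d$ in a mistaken period.

Fix $t>s$, and let $Z$ count the mistaken periods from $s$ to $t-1$. Let $j\ge1$ be the least index with $t_j\ge t$. Either $j=1$ and $n_{j-1}\le n$, or $t_{j-1}<t$ and $n_{j-1}\le Kt$. Since $\Lambda\le-\log F(J_j)$ at date $t$, (A.4) gives
$$d\,\mathbb EZ\le\kappa K^3(t+n)+s\log(1/\underline\alpha).$$

At an open record $h'$, the expected change in $D$ is $(1-x)\sum_m\lambda_m\,\alpha_m\otimes(\beta(h',m)-\mathbf 1_m)$. By (I), its norm is at most twice the probability that the period is mistaken. The martingale part of $D_t-D_s$ has expected norm at most $C\sqrt{|A||B|t}$, and $\|D_s\|\le Cs$. Therefore
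$$\mathbb E\|D_t\|\le Cs+C\sqrt{|A||B|t}+2\,\mathbb EZ\le C_1\big[s+\sqrt t+\kappa K^3(t+n)\big].$$
For $t\ge s+\eta n$, Markov's inequality and (A.3) give $\Pr(\|D_t\|>\eta t)\le\eta$. Earlier periods have total weight at most $\eta+1/n\le2\eta$. ∎

### A.3 Incentives of the Role Models

**Lemma A.3.** *Some $(r,\beta,x)$ satisfies (I), every (II$_k$) and every (III$_k$).*

*Proof.* **Step 1: Fines and promised values.** For each $k\ge1$, open $h$ with $|h|<t_k$, and mode $m$, introduce a variable $\phi=\phi_k(h,m)\in[0,1]^A$. Define fines $f_a=2(\phi_a-\min_{a'}\phi_{a'})$.

Define $W_k$ on records of length at most $t_k$ by $W_k(\varnothing)=u(\mu)-10\eta$ and
$$n_kW_k(h)=v^N+(n_k-1)W_k(h,0),$$
$$n_kW_k(h)=\sum_ae^{b,y}(a,b)\,[u(a,b)+f_a]+(n_k-1)W_k(h,m,b,y).\tag{A.6}$$
While $W_k$ lies in $[0,1]$, each step changes it by at most $(1+3C)/(n_k-1)\le8C/n_k$. There are at most $n_k/K$ steps, so (A.3) gives
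$$u(\mu)-11\eta\le W_k(h)\le u(\mu)-9\eta.\tag{A.7}$$

**Step 2: A fixed point.** Let $X$ be the set of all $(r,\beta,x,\phi)$. Give each coordinate of $r$ the weak topology of $L^2(F)$, and give $X$ the product topology. Then $X$ is a compact, convex, metrizable subset of a locally convex space.

The integrals in (II$_k$) are continuous on $X$. Indeed, along a convergent sequence $r$ converges weakly, and $\Gamma$ converges in $L^2(F)$ by dominated convergence. Hence each of the conditions (I), (II$_k$) and (III$_k$) defines a closed subset of $X$.

Fix $\bar k\ge1$. Let $X_{\bar k}\subseteq X$ be the nonempty compact convex set on which all groups $k\ge\bar k$ always imitate. Given a point of $X_{\bar k}$, consider the points $(r',\beta',x',\phi')\in X_{\bar k}$ such that:

- $r'$ minimizes a sum, with positive summable weights, of the integrals $\int_{J_k}r'_n(h,m,a)\Gamma_n(h,m,a)\,dF$ over all $(h,m,a)$ and $0\le k<\bar k$;
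- $\beta'(h,m)$ maximizes $\sum_aR(h,m,a)u_2(a,\cdot)$;
- $x'_k(h)$ maximizes $x'\,[V_{n_k}(h)-W_k(h)]$ over $x'\in[0,q]$;
- $\phi'_k(h,m)$ maximizes $\sum_a\phi'_a\,[R_k(h,m,a)-\alpha_m(a)\sum_{a'}R_k(h,m,a')]$.

Unprimed quantities are evaluated at the given point. Each objective is jointly continuous and is affine in the primed variable. The correspondence thus has a closed graph and nonempty convex values. It has a fixed point by the Kakutani–Fan–Glicksberg theorem.

At the fixed point (I) holds, and (III$_k$) holds for $k\ge\bar k$. The first objective has minimum zero, attained when the types concerned always take their first optimal action. So (II$_k$) holds for $k<\bar k$.

**Step 3: Promises are kept.** I prove (III$_k$) for $1\le k<\bar k$ by downward induction. Suppose (III$_j$) holds for all $j>k$, and let $|h|=t_k$.

If $V_{n_k}(h)>W_k(h)$, then $x_k(h)=q$. By (A.5), every strategy has active share at most $1-q+\eta$. Lemma A.1 gives
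$$V_{n_k}(h)\le u(\mu)-gq+3\eta=u(\mu)-13\eta,$$
contradicting (A.7).

If $V_{n_k}(h)<W_k(h)$, then $x_k(h)=0$. By Lemma A.2 and (A.5), imitation has active share at least $1-4\eta$. Lemma A.1 gives $V_{n_k}(h)\ge u(\mu)-6\eta$, again contradicting (A.7).

So $V_{n_k}=W_k$ on records of length $t_k$. Now suppose they agree at all successors of a shorter record $h$. An idle period at $h$ is then worth $W_k(h)$. If $h$ is open, (A.2) and (A.6) give
$$Q_{n_k}(h,m,a)=n_kW_k(h)-f_a.\tag{A.8}$$
The smallest fine is zero, so $V_{n_k}(h)=W_k(h)$. By backward induction, (A.8) holds at all open records shorter than $t_k$.

**Step 4: The fines induce $\alpha_m$.** Suppose (III$_k$) fails at $(h,m)$. Then group $k$ puts more than its target mass on some action $a$, and less on some $a'$. The choice of $\phi$ gives $\phi_a=1$ and $\phi_{a'}=0$, so $f_a=2$ and $f_{a'}=0$. For every $n\in J_k$, (2.1) and (A.8) give
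$$Q_n(h,m,a')\ge Q_{n_k}(h,m,a')=Q_{n_k}(h,m,a)+2\ge Q_n(h,m,a)+1.$$
By (II$_k$), $R_k(h,m,a)=0$. This contradicts the choice of $a$ and completes the induction.

**Step 5: No type is forced.** For each $\bar k$, some point of $X$ satisfies (I) together with (II$_k$) and (III$_k$) for all $k<\bar k$. These points form a decreasing sequence of nonempty compact sets. Any point in their intersection satisfies all the conditions. ∎

### A.4 Completing the Proof

Take the point given by Lemma A.3. Outside an $F$-null set of types, the probabilities $r_n/\ell_n$ put weight only on optimal actions wherever $\ell_n>0$. Use them there. Elsewhere, let each type take her first optimal action. Let the belief at $h$ be $\ell_n(h)F(dn)/\bar\ell(h)$, which is defined at every record.

In active periods, beliefs follow Bayes' rule and player 2 optimizes by (I). In idle periods, all types play the same static equilibrium, and the outcome affects neither beliefs nor future play. No type has a profitable one-shot deviation at any history, so this is a PBE.

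Let $n\ge n_0$. By Lemma A.2, imitation from the start has active share at least $1-q-3\eta$. Let $p$ be type $n$'s equilibrium active share. Her equilibrium strategy is at least as good as imitation, so Lemma A.1 gives $gp+2\eta\ge g(1-q-3\eta)-2\eta$. Thus $1-p\le23\eta/g$, and
$$\|\mu_n-\mu\|\le2(1-p)+2\eta\le48\eta/g=\varepsilon/2.$$
Together with the initial perturbation of $\mu$, this proves Proposition 4.1. ∎

**Statement 2 of Theorems 1 and 2.** If $v^S=v^N$, repeat the static equilibrium. Otherwise, $\{\mu\in\mathcal O:u(\mu)>v^N\}$ is dense in $\mathcal M$ and contains a finite $\varepsilon/2$-net of it. A heavy-tailed prior satisfies (4.1) for any $\kappa>0$ once $n_0$ is large. Apply Proposition 4.1 to each point of the net, and note that $u(\mathcal M)=[v^N,v^S]$. ∎

**Corollary 1.** The case $v^S=v^N$ is immediate. Otherwise it suffices to verify (4.1) with $n_0=1/\Delta$. Choose $z_0\ge1$ such that $G([z,z+1])\ge e^{-z}$ for $z\ge z_0$. Given $n\ge1/\Delta$, take $z=z_0n\Delta$. The horizons in $[z_0n,z_0n+1/\Delta]$ have probability at least $e^{-z_0\Delta n}$. So some unit interval above $n$ has probability at least $e^{-z_0\Delta n}/(n+1)$. For small $\Delta$, this exceeds $e^{-\kappa n}$ for all $n\ge1/\Delta$. ∎

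## B Necessity of the Constraints

### B.1 Statement 1 of Theorems 1 and 2

Fix a BNE and a set of types $J$ with $F(J)>0$. Let $P$ be the law of play, and $P_J$ its law conditional on $J$. Let $\alpha_t$ and $\alpha_t^J$ be the distributions of $a_t$ under these laws, given the public history and $\omega_t$. Let $\beta_t$ be player 2's mixed action.

Since $P\ge F(J)P_J$, the relative entropy of $P_J$ with respect to $P$ on public histories of any length is at most $-\log F(J)$. As in Gossner (2011), the chain rule and (A.1) give
$$\mathbb E_J\sum_t\|\alpha_t^J-\alpha_t\|^2\le\frac{-\log F(J)}{c_0}.\tag{B.1}$$

**Obedience and the upper bound.** Take $J=[n,n+1]$, and let
$$\nu=\mathbb E_J\sum_t\frac{\delta_n^t}n\,\alpha_t^J\otimes\beta_t,\qquad\nu'=\mathbb E_J\sum_t\frac{\delta_n^t}n\,\alpha_t\otimes\beta_t.$$
Player 2 best responds to $\alpha_t$ almost surely, so $\nu'\in\mathcal O$. By (2.1), $\|\bar\mu_n-\nu\|\le2/n$ and $|V_n-u(\bar\mu_n)|\le1/n$. By (B.1) and the Cauchy–Schwarz inequality,
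$$\|\nu-\nu'\|^2\le\frac{-\log F([n,n+1])}{c_0n}\longrightarrow0.$$
Thus $\bar\mu_n$ approaches $\mathcal O$ and $V_n\le v^S+o(1)$, uniformly over equilibria.

**The lower bound.** By compactness there is $\zeta>0$ with the following property. If $\alpha$ is a $\zeta$-best reply to $\beta$, and $\beta$ is a best reply to some $\alpha'$ within $\zeta$ of $\alpha$, then $u(\alpha,\beta)\ge v^N-\varepsilon/2$.

Take $J=[1,1+\zeta]$, which has positive probability. The unnormalized future payoff of any type in $J$ lies in $[0,\zeta]$. So $\alpha_t^J$ is $P_J$-almost surely a $\zeta$-best reply to $\beta_t$. Type $n$ can privately draw a type from $F(\cdot|J)$ and follow its strategy. By (B.1),
$$V_n\ge v^N-\frac\varepsilon2-\frac{-\log F(J)}{c_0\zeta^2n}.$$
This proves statement 1 of Theorem 1. Moreover, along any sequence of equilibria and horizons $n\to\infty$, every limit point of $\bar\mu_n$ lies in $\mathcal M$. This proves statement 1 of Theorem 2. ∎

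### B.2 Proof of Theorem 3

The proof combines the worst-action argument of Fudenberg, Kreps and Maskin with a comparison across horizons.

At a public history $h$ with positive likelihood, let $\tau(h)$ be the largest horizon in the support of the posterior. Call an action *on-path* at $(h,\omega)$ if player 2's forecast gives it positive probability. The function $\tau$ cannot increase along on-path actions. Let $X_n(h)$ be the best continuation payoff at horizon $n$ among plans that use only on-path actions.

Almost every type's equilibrium strategy almost surely uses only on-path actions, so it also solves this restricted problem. After discarding a null set, we obtain a set $\mathcal H$ of histories, containing the empty one, such that for each $h\in\mathcal H$ and almost every $\omega$:

- player 2's action $\beta$ is a best reply to his forecast;
- each on-path $a$ and each $b\in\operatorname{supp}\beta$ lead to a history $h'\in\mathcal H$;
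- each on-path $a$ is optimal in the restricted problem for almost every type under the posterior after $a$.

By continuity in $n$, such an $a$ is also optimal for type $\tau(h')$.

Let $v^*=\sup\{X_n(h):h\in\mathcal H,\ \tau(h)\le n\le\bar n\}$, and let $S_n(h)=n[v^*-X_n(h)]$. The Bellman equation reads
$$S_n(h)=\mathbb E_\omega\min_{a\text{ on-path}}\mathbb E_b\big[v^*-u(a,b)+\delta_nS_n(h')\big].\tag{B.2}$$

Fix $h\in\mathcal H$ and $n\in[\tau(h),\bar n]$. Then $S_n\ge0$ at $h$ and at all its successors in $\mathcal H$. For $n'\le n$, replacing $\delta_n$ by $\delta_{n'}$ therefore weakly lowers the right side of (B.2) at these histories. Iterating the Bellman operator of horizon $n'$ gives $S_n\ge S_{n'}$ at all of them.

Given $\omega$, choose an on-path $a^*$ with $u(a^*,\beta)\le\bar v$. Let $n'\le n$ be the value of $\tau$ after $a^*$. Then
$$\min_a\mathbb E_b\big[v^*-u(a,b)+\delta_nS_n(h')\big]\ \ge\ \min_a\mathbb E_b\big[v^*-u(a,b)+\delta_{n'}S_{n'}(h')\big]\ \ge\ v^*-\bar v.$$
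The last inequality holds because $a^*$ attains the second minimum and $S_{n'}\ge0$ after $a^*$.

Hence $X_n(h)\le v^*-(v^*-\bar v)/n$. If $v^*>\bar v$, taking the supremum gives $v^*\le v^*-(v^*-\bar v)/\bar n$, a contradiction. So $v^*\le\bar v$.

Finally, $V_n=X_n(\varnothing)$ for almost every $n$, and hence for $\bar n$ by continuity. Thus $V_{\bar n}\le\bar v$. The bound for other types follows from (2.1). ∎

## C Proof of Proposition 5.1

One group of role models suffices here, because grim-trigger play can reward it.

Fix $\gamma\in(\gamma^*,1)$ with $\gamma-\gamma^*\le\varepsilon/2$, and a large $K$. Choose $z_1\ge K^2/\varepsilon$ such that $[z_1,z_1+1]$ has positive probability. For small $\Delta$, there is $n\ge z_1/\Delta$ such that the group $J$ of types with cost $\theta_1$ and horizon in $[n,n+1]$ has probability at least $c\Delta$. Here $c>0$ does not depend on $\Delta$. Let $t^*=\lfloor n/K\rfloor$.

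**Strategies.** In *breakdown*, buyers never trust and the seller plays $L$ if trusted. In *grim-trigger play*, buyers trust and the seller plays $H$, and any deviation causes breakdown. For small $\Delta$, both are equilibria under any belief.

Before $t^*$, buyers trust unless breakdown has occurred. At a history $h\in\{H,L\}^t$, action $L$ causes breakdown with probability $p(h)$. At a history of length $t^*$, grim-trigger play starts with probability $W(h)/(1-\theta_1)$, and otherwise breakdown occurs.

To define $W$, introduce $\phi(h)\in[-1,1]$, with positive and negative parts $\phi^+$ and $\phi^-$. Let $\hat p=\min\{p,1/n\}$, $f_L=2\phi^+$ and $f_H=2\phi^-(1-n\hat p)$. Set $W(\varnothing)=(1-\theta_1)/2$ and
$$nW(h)=1-\theta_1+f_H+(n-1)W(h,H)=1+f_L+(n-1)(1-\hat p)W(h,L).$$
Each step changes $W$ by $O(1/n)$. So $W/(1-\theta_1)\in[1/4,3/4]$ when $K$ is large.

Let $R(h)$ be the mass of types whose actions generate $h$, and $R(h,L)$ the part that plays $L$ there. Define $R_J$ likewise for group $J$. The fixed-point argument in Step 2 of Lemma A.3 gives a point at which almost all types optimize, and
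$$p(h)\text{ maximizes }p\,[R(h,L)-(1-\gamma^*)R(h)],\qquad\phi(h)\text{ maximizes }\phi\,[R_J(h,L)-(1-\gamma)R_J(h)].$$

**Buyers' incentives.** Before breakdown, always playing $H$ earns at least $(1-\theta)/4$. So for small $\Delta$, no type plays $L$ when $p(h)=1$. It follows that wherever $R(h)>0$, the probability of $L$ is at most $1-\gamma^*$, with equality if $p(h)>0$. Trust is therefore optimal.

After a buyer's deviation, or an $L$ of probability zero, prescribe breakdown. This only lowers the payoff from actions that almost no type uses. Let each type act optimally at the histories she does not reach, and let the exceptional null set of types act optimally everywhere. The result is a PBE.

**Role models.** By backward induction, the type with cost $\theta_1$ and horizon $n$ has value $W$. Indeed, relative to $nW(h)$, she loses $f_H$ by playing $H$ and $f_L+(n-1)(p-\hat p)W(h,L)$ by playing $L$. At least one of these losses is zero.

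By (2.1), members of $J$ use only actions whose loss is at most $1$. As in Step 4 of Lemma A.3, the group's probability of $L$ is then at most $1-\gamma$, with equality when $p(h)=0$. Moreover, the group plays $L$ only when $p(h)\le C'/n$, where $C'$ depends only on $\theta_1$.

**Payoffs.** Let a type $(\theta,z)$ with $z\le1/\varepsilon$ follow the strategy of a random member of $J$. When $p(h)>0$, the group's probability of $L$ differs from the buyer's forecast by at least $\gamma-\gamma^*$. By the argument for (B.1), the expected number of such periods is $O(\log(1/\Delta))$, and each has weight at most $\Delta$.

In all other periods before $t^*$ and before breakdown, she earns $1-\gamma\theta$. Breakdown before $t^*$ has probability at most $C'/K$. Periods from $t^*$ on have weight at most $e^{1-K}$. Her equilibrium payoff is therefore at least
$$1-\gamma\theta-C'/K-e^{1-K}-O\big(\Delta\log(1/\Delta)\big).$$
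Taking $K$ large and then $\Delta$ small completes the proof. ∎

## References

Cavounidis, C., S. Ghosh, J. Hörner, E. Solan and S. Takahashi (2025). Blackwell equilibrium in repeated games. arXiv:2501.05481.

Cripps, M. and J. Thomas (2003). Some asymptotic results in discounted repeated games of one-sided incomplete information. *Mathematics of Operations Research* 28.

Escobar, J. and J. Toikka (2013). Efficiency in games with Markovian private information. *Econometrica* 81.

Fudenberg, D., D. Kreps and E. Maskin (1990). Repeated games with long-run and short-run players. *Review of Economic Studies* 57.

Fudenberg, D. and D. Levine (1989). Reputation and equilibrium selection in games with a patient player. *Econometrica* 57.

Fudenberg, D. and D. Levine (1992). Maintaining a reputation when strategies are imperfectly observed. *Review of Economic Studies* 59.

Fudenberg, D. and D. Levine (1994). Efficiency and observability with long-run and short-run players. *Journal of Economic Theory* 62.

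Ghosh, P. and D. Ray (1996). Cooperation in community interaction without information flows. *Review of Economic Studies* 63.

Gossner, O. (1995). The folk theorem for finitely repeated games with mixed strategies. *International Journal of Game Theory* 24.

Gossner, O. (2011). Simple bounds on the value of a reputation. *Econometrica* 79.

Kartal, M. (2018). Honest equilibria in reputation games: The role of time preferences. *American Economic Journal: Microeconomics* 10.

Maor, C. and E. Solan (2015). Cooperation under incomplete information on the discount factors. *International Journal of Game Theory* 44.

Neyman, A. (1999). Cooperation in repeated games when the number of stages is not commonly known. *Econometrica* 67.

Pei, H. (2021). Trust and betrayals: Reputational payoffs and behaviors without commitment. *Theoretical Economics* 16. arXiv:2006.08071.

Pęski, M. (2014). Repeated games with incomplete information and discounting. *Theoretical Economics* 9.

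Radner, R. (1985). Repeated principal-agent games with discounting. *Econometrica* 53.

Samuelson, L. (1987). A note on uncertainty and cooperation in a finitely repeated prisoner's dilemma. *International Journal of Game Theory* 16.

Weinstein, J. and M. Yildiz (2016). Reputation without commitment in finitely repeated games. *Theoretical Economics* 11.
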